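\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{question}{Question}
\newtheorem*{THMA}{Theorem A}
\newtheorem*{THMB}{Theorem B}
\newtheorem*{THMC}{Theorem C}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ta}{\widetilde{\alpha}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\defn}[1]{\textbf{#1}}

\begin{document}

\title[Markov partitions for toral $\Z^2$-rotations]
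{Markov partitions for toral $\Z^2$-rotations:\\ from the metallic means to all computable numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Labb\'e proved that the $\Z^2$-action on $\T^2$ generated by the horizontal and vertical translations by a metallic mean has a polygonal Markov partition and is isomorphic to a uniquely ergodic Wang shift. He asked which toral rotations have these properties. We give the complete list in each case. A $\Z^2$-rotation of a torus of any dimension has a Markov partition if and only if it is free and its matrix has computable entries. It is isomorphic to a uniquely ergodic Wang shift if and only if it is also minimal. On $\T^2$, the partition can be chosen piecewise $C^2$ if and only if it can be chosen polygonal, and this happens exactly for the free rotations defined over a real quadratic field. The main construction is a self-simulating set of Wang tiles whose hierarchy is a function of the point of the torus.
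\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Since the work of Berger \cite{Ber66}, it has been known that a finite set of Wang tiles can force a computation to take place in each of its tilings. The usual constructions first build a hierarchy of square grids and then run Turing machines inside the squares. The grids leave a trace in the dynamics: whatever is being computed, the Wang shift has an odometer as a factor. Some small aperiodic sets of tiles behave differently. Their tilings code a rotation of a torus and, up to a null set, contain no other information. We determine which rotations can be coded in this way.

\subsection*{Wang tiles that code rotations}
A matrix $M\in\R^{d\times2}$ defines a \defn{toral $\Z^2$-rotation} of $\T^d=\R^d/\Z^d$ by
\[
R_M^n(x)=x+Mn\qquad(n\in\Z^2).
\]
Labb\'e found such a rotation behind the Jeandel--Rao tilings \cite{Lab21}. In \cite{Lab25} he treated the matrices $M=\beta I_2$, where $\beta$ is a metallic mean, the positive root of $x^2-px-1$ for an integer $p\geq1$. He proved that $R_M$ has a polygonal Markov partition, and that the metallic mean Wang shift is a uniquely ergodic almost one-to-one extension of $R_M$, isomorphic to it in measure. Question~3 of that article asks for which $M\in\mathrm{GL}_2(\R)$ some Wang shift is isomorphic to $R_M$. Question~4 asks which rotations of $\T^2$ have a Markov partition, and when the partition is smooth or polygonal.

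\subsection*{Beyond the metallic means}
Labb\'e and Selinger \cite{LS26} described the hat tilings by a Markov partition. Kari, Labb\'e and Mostert \cite{KLM26} realized every pair of irrationals in $[0,1]$ from one quadratic field as the stripe densities of a tiling by an aperiodic set of Wang tiles. Akiyama, Hamada and Ito \cite{AHI26} also have aperiodic tile sets for all quadratic slopes.

There are older results in the language of cut and project tilings. Following Levitov \cite{Lev88}, Le, Piunikhin and Sadov \cite{LPS92} constructed local rules for quadratic planes in $\R^4$. B\'edaride and Fernique \cite{BF17} showed that planar octagonal tilings with uncolored weak local rules have quadratic slopes. Fernique and Sablik \cite{FS19} proved that colored weak local rules exist exactly for computable slopes. Weak rules confine a tiling to a bounded neighborhood of a plane; they do not require the position of the plane to determine the tiling and its colors. In the same spirit, Barbieri, Carrasco-Vargas and Rojas \cite{BCR24} realize many effective group actions as factors of subshifts of finite type. Labb\'e's questions ask for more than a factor, since the extension must be one-to-one almost everywhere or on a residual set.

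\subsection*{This article}
We answer both questions. The main task is to remove the odometer from the constructions that embed computations. We use the fixed-point method of Durand, Romashchenko and Shen \cite{DRS12}, with its variable zoom factors and its delayed checking of a word passed up the hierarchy. We also adapt the slots by which Durand and Romashchenko \cite{DR21} make such constructions minimal. The new ingredient is that the supertiles are slightly irregular polyominoes, whose corners follow the return times of the rotation to a sequence of cross-sections. Almost every point of the torus then determines the whole hierarchy, together with all the computations in it.

\subsection*{Structure of the article}
Section~\ref{sec:results} contains the statements and Section~\ref{sec:prelim} the definitions. Section~\ref{sec:necessary} shows that freeness and computability are necessary. Sections~\ref{sec:renorm}, \ref{sec:tiles} and~\ref{sec:factor} construct the cross-sections, the tiles and the factor map. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{sec:fibers}. Theorem~\ref{thm:C} is proved in Section~\ref{sec:polygonal}, which can be read directly after Section~\ref{sec:necessary}. Section~\ref{sec:open} lists some questions.

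\section{Statements of the main results}\label{sec:results}

A real number is \defn{computable} if an algorithm approximates it by rationals to any requested precision. A matrix is computable if its entries are. The rotation $R_M$ is \defn{free} if $Mn\in\Z^d$ holds for no nonzero $n\in\Z^2$.

\subsection*{Rotations having a Markov partition}
We use the definition of Markov partition from \cite{Lab25}, recalled in Section~\ref{sec:prelim}.

\newcommand{\StatementA}{Let $d\geq1$ and $M\in\R^{d\times2}$. The rotation $R_M$ has a Markov partition if and only if $R_M$ is free and $M$ is computable. In this case there is a Markov partition $\Pcal$ whose atoms have boundaries of measure zero and such that $\Xcal_{\Pcal,R_M}$ is a Wang shift.}
\begin{maintheorem}\label{thm:A}\StatementA\end{maintheorem}

The theorem assumes neither minimality, nor a Diophantine condition, nor a bound on the time needed to compute $M$.

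\subsection*{Rotations isomorphic to a Wang shift}
Question~3 of \cite{Lab25} needs a convention about the measure, because a full shift is a Wang shift and carries many invariant measures. We ask for unique ergodicity, as in the metallic mean case. Tori carry their Haar measure.

\newcommand{\StatementB}{Let $d\geq1$ and $M\in\R^{d\times2}$. Some uniquely ergodic Wang shift is isomorphic to $R_M$ as a measure-preserving system if and only if $R_M$ is free and minimal and $M$ is computable. In this case the Wang shift can be chosen minimal, with maximal equicontinuous factor $R_M$, and the factor map is almost one-to-one and is itself the isomorphism.}
\begin{maintheorem}\label{thm:B}\StatementB\end{maintheorem}

\subsection*{Smooth and polygonal partitions}
A topological partition of $\T^2$ is \defn{piecewise $C^2$} if the complement of the union of its atoms is a finite union of compact embedded $C^2$ arcs that meet only at endpoints. It is \defn{polygonal} if these arcs are segments.

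\newcommand{\StatementC}{For $M\in\R^{2\times2}$, the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $R_M$ has a piecewise $C^2$ Markov partition;
\item $R_M$ has a polygonal Markov partition;
\item $M=M_0+\sqrt\Delta\,M_1$, where $\Delta$ is a positive nonsquare integer, $M_0\in\Q^{2\times2}$ and $M_1\in\mathrm{GL}_2(\Q)$.
\end{enumerate}}
\begin{maintheorem}\label{thm:C}\StatementC\end{maintheorem}

The implication (iii)$\Rightarrow$(ii) is the counterpart for $\Z^2$-rotations of the theorem of \cite{LPS92}, and we give a direct proof of it.

For the family $M=\beta I_2$ studied in \cite{Lab25}, the theorems read as follows. A Markov partition exists exactly when $\beta$ is a computable irrational, and a piecewise $C^2$ one exists exactly when $\beta$ is a quadratic irrational. For instance, $\beta=\sqrt[3]2$ and $\beta=\pi$ admit Markov partitions, none of them piecewise $C^2$.

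\section{Preliminaries on Wang shifts and Markov partitions}\label{sec:prelim}

We write $\|\cdot\|$ for the supremum norm on $\R^j$ and for the induced distance to $0$ on $\T^j$. The letter $e$ denotes either of the two standard basis vectors of $\Z^2$. The \defn{cell} $n\in\Z^2$ is the square $n+[0,1]^2$.

A \defn{Wang tile} is a unit square with a color on each edge. An assignment of tiles to cells is \defn{valid} if adjacent tiles agree on their common edge. The valid tilings of the plane by a finite set $\Tcal$ form the \defn{Wang shift} $\Omega_\Tcal$, on which $\Z^2$ acts by the shift $\sigma$. It is a subshift of finite type (SFT). We use a classical consequence of the pigeonhole principle: a $\Z^2$-SFT containing a configuration with a nonzero period contains a finite orbit.

A \defn{topological partition} $\Pcal=\{P_a\}$ of $\T^d$ is a finite family of disjoint open sets, the atoms, with dense union. Write $R=R_M$. A pattern $(w_n)_{n\in S}$ with finite support is \defn{allowed} if $\bigcap_{n\in S}R^{-n}P_{w_n}\neq\varnothing$. The subshift $\Xcal_{\Pcal,R}$ consists of the configurations all of whose patterns are allowed. We call $\Pcal$ a \defn{Markov partition} if $\Xcal_{\Pcal,R}$ is an SFT and, for each $w\in\Xcal_{\Pcal,R}$, the closures of the sets
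\[
D_r(w)=\bigcap_{\|n\|\leq r}R^{-n}P_{w_n}
\]
decrease to a single point $f(w)$. The map $f$ is then continuous and satisfies $f\circ\sigma^n=R^n\circ f$.

A point $x$ is \defn{generic} if its orbit stays in the union of the atoms. Generic points are dense by Baire's theorem. Each has a coding $c(x)\in\Xcal_{\Pcal,R}$ with $f(c(x))=x$, so $f$ is onto. Since $f(w)\in\overline{P_{w_0}}$ for every $w$, we also have
\begin{equation}\label{eq:generic}
f^{-1}(x)=\{c(x)\}\quad\text{for every generic }x.
\end{equation}

\section{Freeness and computability are necessary}\label{sec:necessary}

Let $X$ be a nonempty SFT and let $\varphi$ be a rational-valued function of finitely many coordinates. Suppose that $\varphi(X)$ lies in an interval of length $\eta$. By compactness, so do the values of $\varphi$ on all patterns on some large square that contain no forbidden pattern. Thus a finite search finds such an interval and \emph{certifies} that it contains $\varphi(X)$.

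\begin{proposition}\label{prop:nec-top}
If $R_M$ has a Markov partition, then $R_M$ is free and $M$ is computable.
\end{proposition}

\begin{proof}
Let $X=\Xcal_{\Pcal,R_M}$. If $R_M^v$ is the identity, then every element of $X$ has period $v$. If this happens for some $v\neq0$, then $X$ contains a finite orbit, hence so does $\T^d$, and $M$ is rational. A subgroup of finite index then acts trivially on $X$. So $X$ is finite, which is absurd since $f$ is onto.

Let $\lambda$ be the $j$-th coordinate of $Me$. Write the $j$-th coordinate of $f$ as $g+\rho \bmod 1$, where $g$ is locally constant and rational-valued, and $\rho:X\to(-\frac1{10},\frac1{10})$ is continuous. The continuous function $\varphi=\lambda+\rho-\rho\circ\sigma^e$ is congruent to $g\circ\sigma^e-g$ modulo $1$. It is therefore locally constant and rational-valued. The sum $\sum_{i<N}\varphi\circ\sigma^{ie}$ is within $1/5$ of $N\lambda$ on $X$. Given $N$, we certify an interval of length $1$ containing its values. This computes $\lambda$ within $2/N$.
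\end{proof}

\begin{proposition}\label{prop:nec-meas}
If a uniquely ergodic SFT $(X,\nu)$ is isomorphic to $R_M$, then $R_M$ is free and minimal and $M$ is computable.
\end{proposition}

\begin{proof}
The rotation is ergodic, hence minimal. If it were not free, almost every configuration would have a nonzero period. Then $X$ would contain a finite orbit, which would carry $\nu$. This is impossible because Haar measure has no atom.

Averages of a locally constant function over large squares converge uniformly to its integral. By searching for a square on which the average is certified to lie in a short interval, we can compute the measure of any given cylinder.

Let $\lambda\in\T^2$ be a row of $M$ modulo $\Z^2$. It is an eigenvalue of $(X,\nu)$, and its eigenfunction is not orthogonal to the indicator of some cylinder. The spectral measure $\mu$ of this indicator has an atom at $\lambda$. We can compute the Fourier coefficients of $\mu$, and hence the integrals of rational piecewise linear functions. Fix a rational box $U$ with $\lambda$ in its interior and a rational $t$ such that $\mu(U\setminus\{\lambda\})<t<\mu(\{\lambda\})$. Given $\eta>0$, search for a rational piecewise linear function $0\leq h\leq1$, supported in a subset of $U$ of diameter less than $\eta$, such that $\int h\,d\mu>t$. Such functions exist, and each has $\lambda$ in its support. So $\lambda$ is computable.
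\end{proof}

\section{Renormalization of a free rotation}\label{sec:renorm}

In Sections~\ref{sec:renorm}--\ref{sec:fibers}, we assume that $R_M$ is free and that $M$ is computable. The construction has levels $k\geq\kappa$, where the integer $\kappa\geq4$ will be chosen in Section~\ref{sec:fixedpoint}. We set
\[
\eps_k=2^{-k^2},\qquad \delta_k=200\,\eps_{k+1}\leq\eps_k,\qquad b_k=2^{k^4},\qquad m_k=b_k^4 .
\]

\subsection{Cross-sections}
Let $W=\binom{M}{I_2}\in\R^{(d+2)\times2}$. The flow $z\mapsto z+Wt$, $t\in\R^2$, is free on $\T^{d+2}$. We call its orbits \defn{leaves}. We shall choose integer $2\times(d+2)$ matrices $\chi_k$ with $\chi_kW$ invertible, and put
\[
G_k=\{z\in\T^{d+2}:\chi_kz=0\},\qquad V_k=W(\chi_kW)^{-1},
\]
so that $\chi_kV_k=I_2$. A \defn{level-$k$ orbit} is a map $\zeta:\Z^2\to G_k$ of the form $\zeta(n)=\zeta(0)+V_kn$. It enumerates, without repetition, the whole intersection of a leaf with $G_k$.

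Points of $G_k$ are observed through an integer $d_k\times(d+2)$ matrix $\iota_k$, where $d_k=d+2(k-\kappa)$. We start from $\chi_\kappa=(0\;\,I_2)$ and $\iota_\kappa=(I_d\;\,0)$. The level-$\kappa$ orbits are then the maps $n\mapsto(R_M^n(x),0)$. Given $\chi_k$ and $\iota_k$, we compute an integer matrix $L_k$ such that $J_k=\iota_kV_k-L_k$ has entries in $[-1,1]$, and we put
\[
\psi_k=\iota_k-L_k\chi_k,\qquad \iota_{k+1}=\binom{\psi_k}{\chi_k}.
\]
Thus $\psi_k=\iota_k$ on $G_k$, and $\psi_kV_k=J_k$.

\begin{lemma}\label{lem:sections}
An algorithm with input $\kappa$ can choose the matrices $\chi_{k+1}$, $k\geq\kappa$, so that:
\begin{enumerate}[\rm(a)]
\item $V_{k+1}=V_k(m_kI_2+E_k)$, where $E_k$ has entries in $(-\frac1{10},\frac1{10})$;
\item no row of $\iota_{k+1}$ lies in the rational span of the rows of $\chi_{k+1}$;
\item for every $z\in\T^{d+2}$ there is $g\in G_{k+1}$ with $\|\iota_{k+1}(g-z)\|<\eps_{k+1}$.
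\end{enumerate}
\end{lemma}

\begin{proof}
The rows of $\iota_{k+1}$ are nonzero, by (b) at the previous level or by the choice of $\iota_\kappa$. Condition (a) holds as soon as each row of $\chi_{k+1}W$ lies in a suitable nonempty open set. Since the flow is free, Kronecker's theorem shows that the row vectors $\xi W$, $\xi\in\Z^{d+2}$, are dense in $\R^2$. On the other hand, a subgroup of $\R^2$ with at most two generators is nowhere dense.

Let $Y$ be a finite set of nonzero integer row vectors containing the rows of $\iota_{k+1}$. By these remarks, we can satisfy (a) with a first row $\xi_1\notin\bigcup_{y\in Y}\Q y$ and a second row $\xi_2\notin\bigcup_{y\in Y}(\Q\xi_1+\Q y)$. The span of $\xi_1,\xi_2$ misses $Y$, which gives (b). It follows also that the Fourier coefficients of the Haar measure of $G_{k+1}$ vanish on $Y$. As $Y$ exhausts $\Z^{d+2}\setminus\{0\}$, this measure tends weakly to the Haar measure of $\T^{d+2}$. So (c) holds when $Y$ is large enough.

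Condition (a) consists of strict inequalities between computable reals. Conditions (b) and (c) are decidable, the latter being a first-order statement about rational polytopes. Hence a search finds $\chi_{k+1}$.
\end{proof}

\subsection{Phases and predictions}
A \defn{level-$k$ phase} is a point of the finite grid $(\eps_k\Z/\Z)^{d_k}$. Let $F_k$ be the set of phases at distance at most $2\eps_k$ from $\iota_k(G_k)$. It can be computed, because $\iota_k(G_k)$ is a finite union of rational polytopes. We also compute a matrix $\widetilde J_k$ whose entries are multiples of $\eps_{k+1}/(8m_k)$ and lie within $\eps_{k+1}/(4m_k)$ of those of $J_k$.

We write a level-$(k+1)$ phase as $\theta=(\theta',\alpha)$, with $\theta'\in\T^{d_k}$ and $\alpha\in[0,1)^2$. Its \defn{prediction} at $i\in\Z^2$ is
\[
p(\theta,i)=\theta'+\widetilde J_k(i-\alpha)\in\T^{d_k}.
\]

\begin{lemma}\label{lem:prediction}
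Let $z\in\T^{d+2}$ satisfy $\|\iota_{k+1}z-\theta\|\leq\eta\leq50\eps_{k+1}$. Let $\ta\in\R^2$ be the lift of $\chi_kz$ within $\eta$ of $\alpha$. For $i\in\Z^2$ with $\|i\|\leq2m_k$, the point $z_i=z+V_k(i-\ta)$ lies in $G_k$ and $\|\iota_kz_i-p(\theta,i)\|\leq\delta_k$.
\end{lemma}

\begin{proof}
We have $\chi_kz_i=0$, so
\begin{equation}\label{eq:descent}
\iota_kz_i=\psi_kz_i=\psi_kz+J_k(i-\ta).
\end{equation}
This is within $\eta+2\eta+\eps_{k+1}\leq\delta_k$ of $p(\theta,i)$.
\end{proof}

For two level-$(k+1)$ phases $\theta,\hat\theta$ with last components $\alpha,\hat\alpha$, we define
\[
v_e(\theta,\hat\theta)=m_ke+[\alpha-\hat\alpha]\in m_ke+\{-1,0,1\}^2,
\]
where $[\,\cdot\,]$ is the nearest integer vector, with ties rounded down. We say that a level-$k$ orbit $\zeta$ \defn{$\eta$-shadows} a family of level-$k$ phases $\theta(n)$ if $\|\iota_k\zeta(n)-\theta(n)\|\leq\eta$ wherever $\theta(n)$ is defined.

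\begin{lemma}\label{lem:derived}
Let $\theta(n)$ be level-$(k+1)$ phases on the vertices of a rectangle, or on $\Z^2$, which are $50\eps_{k+1}$-shadowed by $\zeta_{k+1}$. Let $\ta(n)$ be the lift of $\chi_k\zeta_{k+1}(n)$ near $\alpha(n)$. There are points $q(n)\in\Z^2$, unique up to a common translation, such that $q(n+e)-q(n)=v_e(\theta(n),\theta(n+e))$. The formula
\begin{equation}\label{eq:derived}
\zeta_k(q(n)+i)=\zeta_{k+1}(n)+V_k(i-\ta(n))\qquad(i\in\Z^2)
\end{equation}
defines a level-$k$ orbit that does not depend on $n$.
\end{lemma}

\begin{proof}
We claim that
\[
v_e(\theta(n),\theta(n+e))+\ta(n+e)-\ta(n)=(m_kI_2+E_k)e.
\]
The two sides are congruent modulo $\Z^2$ because $\chi_kV_{k+1}=m_kI_2+E_k$. They differ by at most $\frac12+100\eps_{k+1}+\frac1{10}<1$, so they are equal. Hence the vectors $v_e$ close up around every cell, and $q$ exists. Moreover, $q+\ta$ is affine with linear part $m_kI_2+E_k$. Independence of $n$ now follows from Lemma~\ref{lem:sections}(a).
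\end{proof}

We call $\zeta_k$ the orbit \defn{derived} from $\zeta_{k+1}$.

\section{The family of Wang tiles}\label{sec:tiles}

We now define sets of Wang tiles $\Tcal_k$, $k\geq\kappa$, such that the tilings by $\Tcal_k$ split into supertiles that behave like tiles of $\Tcal_{k+1}$. We write $m=m_k$ and $b=b_k$. A quantity is \defn{small} if it is at most $2^{Ck^3}$, where $C$ depends on neither $k$ nor $\kappa$. The number of phases of level $k$ or $k+1$ is small, and a fixed polynomial in small quantities is small. Every small quantity is $o(b)$.

A color of level $k$ has four fields:
\begin{itemize}
\item an \emph{advice} word $u$;
\item a level-$k$ \emph{phase} for each endpoint of the edge;
\item an \emph{address}, which locates the edge in a supertile;
\item a \emph{work symbol} from a fixed finite alphabet.
\end{itemize}
We encode the fields with fixed lengths. A color is then a binary word of a small length $s_k$.

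\subsection{The advice}
Let $\omega$ be the infinite binary word listing $F_\kappa,\widetilde J_\kappa,F_{\kappa+1},\widetilde J_{\kappa+1},\dots$ in a fixed format, with one bit for each phase in the description of $F_k$. The prefix ending with $\widetilde J_k$ has small length. We call it the \defn{true advice} of level $k$.

An algorithm with input $\kappa$ prints $\omega$, but we have no bound on its running time. We therefore allow any word $u$ of the right length as advice, and let higher levels check it. In the definition of the tiles, $F_k$ and $\widetilde J_k$ always mean the values read from $u$.

\subsection{Supertiles and their colors}
Fix $u$ and a quadruple $a=(\theta_{00},\theta_{10},\theta_{01},\theta_{11})$ of level-$(k+1)$ phases, attached to the corners of a cell.

\smallskip\noindent\emph{Shape.}
With a direction $e$ and a pair $(\theta,\hat\theta)$ we associate a lattice path of displacement $v_e(\theta,\hat\theta)$, called a \defn{side}. It makes $m/2$ steps in direction $e$, then one perpendicular step if needed, and then continues in direction $e$. We consider only those $a$ whose four sides close up. The sides then bound a polyomino $S(a)$ with lower left corner $0$, whose boundary is within distance $2$ of that of $[0,m]^2$. The square $[b,m-b]^2$ is the \defn{core}, and the remaining cells form the \defn{rim}.

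Among the $2\times2$ squares in $[4b,m-4b]\times[4b,b^3]$ with lower left corner in $5\Z^2$, the first $b^6$ in lexicographic order are called \defn{slots}. They are labeled, in this order, by the binary words of length $6\log_2b$. The first $O(k^3)$ bits of the label \emph{propose} a level-$k$ phase for each of the nine vertices of the slot. The remaining bits are used in Section~\ref{sec:guests}.

\smallskip\noindent\emph{Phases.}
Each vertex $i$ of $S(a)$ is attached to one of the four corners. A corner is attached to itself, any other vertex of a side to the corner where that side starts, and an interior vertex to $0$. If this corner is at position $c$ and corresponds to the phase $\theta$, the \defn{default phase} of $i$ is $p(\theta,i-c)$ rounded down to the grid. Every vertex receives its default phase, with one exception. A vertex $i$ of a slot receives the proposed phase if that phase belongs to $F_k$ and is within $3\eps_k$ of $p(\theta_{00},i)$.

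\smallskip\noindent\emph{Addresses.}
The address of a unit edge on a side consists of the direction $e$ of the side, its pair $(\theta,\hat\theta)$, and the rank of the edge along it. An edge $h$ of the closed core has address $(\theta_{00},h)$. Every other edge $h$ has address $(a,h)$.

\smallskip\noindent\emph{Work symbols.}
This layer is that of \cite{DRS12}. Fix a deterministic one-tape universal machine with polynomial overhead. The \defn{zone} $[b/4,b/2]^2$ carries its space-time diagram, with time going up. A horizontal edge carries a tape letter, together with the state if the head is there. A vertical edge carries a state and a direction when the head crosses it. The head may not leave the zone, and on the top line it must be in the accepting state, in which it stays idle. The bottom line carries the initial configuration with input
\begin{equation}\label{eq:input}
(\Pi,\kappa,k,u,a,c_1,c_2,c_3,c_4),
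\end{equation}
on which the machine runs the program $\Pi$. For now, $\Pi$ is an arbitrary word. The words $c_j$ have $s_{k+1}$ free bits each. Every other symbol on the bottom line is prescribed.

On each side, the edges of ranks $b+1,\dots,b+s_{k+1}$ are \defn{ports}. Each port is joined to one free bit by a \defn{wire}, which is a path of cells along which all crossed edges must carry the same bit. In this way, the ports of the four sides spell $c_1,\dots,c_4$. The $j$-th wire goes straight inward to the square ring at distance $10+j$ from the boundary of $[0,m]^2$. It follows this ring to the point below its input edge, and then goes straight up. Distinct wires may cross at right angles in a cell, but they share no edge. All remaining work symbols are blank.

\smallskip
A choice of $u$, of $a$, of a cell of $S(a)$ and of work symbols permitted at this cell gives four colors. We call the result an \defn{ordinary tile}. For a cell of the core, the tile depends only on $u$, $\theta_{00}$ and the cell.

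\subsection{Guests and frames}\label{sec:guests}
An \defn{outer tile} is an ordinary tile whose cell lies outside $[2b,m-2b]^2$. Consider the $2\times2$ blocks of outer tiles with advice $u$ whose four cells agree modulo $m$ up to an error of at most $5$. There are $O(bm)=O(b^5)$ choices for the first cell and $O(1)$ for each of the others. The quadruples and the work symbols take $O(k^3)$ bits. So such a block has an explicit code of $5\log_2b+O(k^3)$ bits, which fits in the remaining part of a slot label.

A slot is \defn{occupied} if this part of its label codes a valid block whose nine phases are those received by the vertices of the slot. That block is its \defn{guest}. Occupation depends only on $u$ and $\theta_{00}$. For each occupied slot, we discard the ordinary tiles of its four cells. In the tiles of the eight adjacent cells, we replace the color facing the slot by the corresponding boundary color of the guest. These eight tiles are \defn{frame tiles}, and the substituted colors are said to be \emph{borrowed}.

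Let $\Tcal_k(\Pi,\kappa)$ be the set of remaining ordinary tiles and frame tiles that pass two tests:
\begin{enumerate}[(T1)]
\item the advice does not contradict the bits of $\omega$ printed during the first $k$ steps of the algorithm;
\item the four corner phases lie in $F_k$, and $\|\theta(n+e)-\theta(n)-\widetilde J_ke\|\leq9\eps_k$ along each edge.
\end{enumerate}
If the input, the wires, the slots or the codes do not fit in the space allotted to them, we let this set be empty.

\subsection{The fixed point}\label{sec:fixedpoint}
Membership in $\Tcal_k(\Pi,\kappa)$ can be decided in time polynomial in the length of $\Pi$ and in $2^{k^3}$. Indeed, the four addresses leave at most four candidates for the cell, and the number of quadruples $a$ is small. For each candidate, we recompute the permitted colors. This requires arithmetic on numbers with $O(k^4)$ bits, look-ups in $u$ and in \eqref{eq:input}, and the decoding of at most one guest.

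Now let $\Pi$ be a program which, on input $(\Pi',\kappa,k,u,a,c_1,\dots,c_4)$, uses this procedure and accepts exactly when $(c_1,\dots,c_4)$ is a tile of $\Tcal_{k+1}(\Pi',\kappa)$ with corner phases $a$ and with advice beginning with $u$. The text of $\Pi$ does not depend on $\kappa$. On the input \eqref{eq:input}, the universal machine stops in small time and space. We can therefore fix $\kappa$ so large that, for every $k\geq\kappa$, everything fits and the computation ends inside the zone. We set
\[
\Tcal_k=\Tcal_k(\Pi,\kappa),\qquad \Omega=\Omega_{\Tcal_\kappa}.
\]
In a valid rectangular patch, the advice is constant and each vertex has a well-defined phase.

\subsection{Expansion and decomposition}
Let $\tau\in\Tcal_{k+1}$ have corner phases $a$ whose sides close up. The \defn{expansion} of $\tau$ is the patch on $S(a)$ in which $u$ is a prefix of the advice of $\tau$, the ports spell the colors of $\tau$, and the occupied slots contain their guests. The machine accepts and is deterministic, so there is exactly one such patch. The expansion of a patch is obtained by placing the expansion of its tile $n$ with lower left corner at $q(n)$, where $q$ has increments $v_e$. We call $q(n)$ the \defn{anchor} of the supertile $n$.

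\begin{lemma}\label{lem:expansion}
Consider a valid rectangular patch, or a valid tiling, by $\Tcal_{k+1}$ with true advice. Suppose that it is $50\eps_{k+1}$-shadowed by an orbit. Then its expansion is a valid patch by $\Tcal_k$, and it is $4\eps_k$-shadowed by the derived orbit. At vertices with default phase, the error is at most $2\eps_k$.
\end{lemma}

\begin{proof}
The anchors exist by Lemma~\ref{lem:derived}. Each side stays within distance $1$ of an axis-parallel segment and is straight near its ends. The sides therefore form a plane drawing of the square grid, whose faces are the supertiles. The colors on a side depend only on the corresponding color of level $k+1$, so adjacent supertiles match.

By Lemma~\ref{lem:prediction}, every prediction is within $\delta_k\leq\eps_k$ of the value of $\iota_k\zeta_k$. A default phase thus has error at most $2\eps_k$ and lies in $F_k$. An accepted proposal has error at most $4\eps_k$ and lies in $F_k$ by definition. So all tiles, guests included, pass (T2). The true advice passes (T1).
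\end{proof}

\begin{lemma}\label{lem:rigid}
A valid $2\times2$ block of ordinary tiles is determined by its eight boundary colors.
\end{lemma}

\begin{proof}
We first recover the cell of each tile, together with $a$ for a rim cell and $\theta_{00}$ for a core cell. The two boundary addresses of the tile give this information, unless both are addresses of sides. In that case the cell is a convex corner of $S(a)$. Its neighbors in the block are then adjacent cells of the same $S(a)$, and each has at most one edge on a side. They are recovered first, and they determine the corner cell. All addresses, phases and advice words follow.

If an inner edge of the block is on a wire, then this wire also crosses the boundary of the block, since it is a simple path of length more than $10$. So its bit is known. In the zone, the symbol on a vertical edge is determined by the bottom symbols of the two adjacent cells. The top symbol of a cell is determined by its other three. Going upward, we recover all remaining symbols.
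\end{proof}

\begin{proposition}\label{prop:decomposition}
Every valid tiling $w_k$ by $\Tcal_k$ is the expansion of a valid tiling $w_{k+1}$ by $\Tcal_{k+1}$. The decomposition into supertiles is unique and locally determined. The advice of $w_k$ is true.
\end{proposition}

\begin{proof}
Let $I=[3b,m-3b]^2$. An address $(\theta_{00},h)$ with $h\subset I$ never appears on an outer tile, so it is never borrowed. It can only appear on tiles coming from the two cells adjacent to $h$. The cells of $I$ outside the occupied slots are connected through edges. Hence any tile coming from $I$ forces a whole copy of $I$, with holes at the occupied slots.

A hole cannot contain a tile coming from $I$. Otherwise the copy forced by that tile would contain a frame tile of the hole. A frame tile determines its cell, so the two copies would coincide, which is absurd. Thus each hole is filled by ordinary tiles, and by Lemma~\ref{lem:rigid} it contains its guest.

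Borrowed colors therefore occur only on the boundaries of holes. Outside the holes, matching an address $(a,h)$ or $(\theta_{00},h)$ forces the adjacent cell of the same supertile. The rim is connected through edges with addresses $(a,h)$. It follows that the plane is partitioned into complete copies of polyominoes $S(a)$, and that this partition is locally determined.

Matching the address of an edge on a side forces the neighboring supertile to share the whole side. So each supertile has four neighbors. Going east and then north, or north and then east, leads to supertiles with the same anchor, hence to the same supertile. This defines an action of $\Z^2$ on the set of supertiles. It is transitive because the plane is connected, and free because $\|q(n)-q(0)-mn\|\leq2\|n\|$. The supertiles are thus indexed by $\Z^2$.

In each supertile the machine accepts, so the ports spell a tile of $\Tcal_{k+1}$ with corner phases $a$. Adjacent supertiles share their ports, and we obtain a valid tiling $w_{k+1}$. By iteration, the advice of $w_k$ is a prefix of the advice of $w_K$ for every $K>k$. Each bit of $\omega$ is eventually printed, so (T1) shows that this advice is true.
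\end{proof}

\section{A factor map onto the torus}\label{sec:factor}

By Proposition~\ref{prop:decomposition}, each $w\in\Omega$ gives tilings $w_\kappa=w,w_{\kappa+1},\dots$, each the expansion of the next. We index them so that the cell $0$ of each level lies in the supertile $0$. Each anchor $q(0)$ then takes finitely many values. We say that $w$ is \defn{over} $x\in\T^d$ if there are orbits $\zeta_k$, $k\geq\kappa$, such that
\begin{itemize}
\item $w_k$ is $4\eps_k$-shadowed by $\zeta_k$,
\item $\zeta_k$ is derived from $\zeta_{k+1}$,
\item $\zeta_\kappa(0)=(x,0)$.
\end{itemize}
All these orbits lie on the leaf of $(x,0)$.

\begin{proposition}\label{prop:factor}
Each $w\in\Omega$ is over exactly one point $\Phi(w)$. The map $\Phi:\Omega\to\T^d$ is continuous and onto, and $\Phi\circ\sigma^n=R_M^n\circ\Phi$.
\end{proposition}

\begin{proof}
If a patch contains the cells within distance $r\geq1$ of the cell $0$, then its expansion contains those within distance $2r$ of the cell $0$. So, at any fixed level, the iterated expansions of a central $3\times3$ block of level $K$ exhaust the plane as $K\to\infty$.

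\emph{Existence.} By (T2), some level-$K$ orbit is within $2\eps_K$ of the phase of $w_K$ at the vertex $0$, and the error grows by at most $10\eps_K$ per edge. This orbit $42\eps_K$-shadows the central $3\times3$ block. We apply Lemma~\ref{lem:expansion} repeatedly, let $K\to\infty$, and take a diagonal subsequence along which the orbits converge at every level. The limits are the required $\zeta_k$.

\emph{Uniqueness and continuity.} Let $w$ be over $x$ and $\hat w$ be over $\hat x$, and fix $K$. If $w$ and $\hat w$ agree on a large enough ball, then the tiles $w_k(0)$ for $k\leq K$, and their anchors, are the same for both. We have $\|\iota_K(\zeta_K(0)-\hat\zeta_K(0))\|\leq8\eps_K$. By \eqref{eq:descent}, descending one level multiplies this distance by at most $3$. Hence $\|x-\hat x\|\leq8\cdot3^K\eps_K$, which tends to $0$. Equivariance follows from the definition.

\emph{Surjectivity.} Fix $x$ and $K$. Choose a level-$(K+1)$ orbit on the leaf of $(x,0)$, and round its image under $\iota_{K+1}$ at the corners of one cell to get a quadruple $a$. Use the true advice. The estimates in the proof of Lemma~\ref{lem:expansion} show that nine cells at the center of $S(a)$ form a valid $3\times3$ block by $\Tcal_K$, which is $4\eps_K$-shadowed by an orbit on the same leaf. Expand this block down to level $\kappa$ and take a diagonal limit of the patches, anchors and orbits. We obtain a tiling over a point $y$ in the orbit closure of $x$. Orbit closures of a rotation are cosets of one subgroup, so $x$ is in the orbit closure of $y$. As $\Phi(\Omega)$ is closed and invariant, it contains $x$.
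\end{proof}

\section{Fibers of the factor map}\label{sec:fibers}

Let $Z$ be the set of points of $\T^d$ with exactly one preimage under $\Phi$. It is an invariant $G_\delta$ set, and $\Phi^{-1}$ is continuous on it.

\subsection{Almost every fiber is a singleton}

\begin{proposition}\label{prop:ae}
The set $Z$ has full measure.
\end{proposition}

\begin{proof}
Take $(x,t)$ uniformly in $\T^d\times[0,1)^2$. Then $z=(x,0)+Wt$ is uniform in $\T^{d+2}$. Let $\beta_k\in[0,1)^2$ represent $\chi_kz$, and let $g_k=z-V_k\beta_k\in G_k$. The point $\beta_k$ is uniform. The law of $g_k$ is invariant under translation by $G_k$, so it is the Haar measure of $G_k$. By Lemma~\ref{lem:sections}(b), each coordinate of $\iota_kg_k$ is uniform in $\T$.

Call $k$ \emph{good} if the coordinates of $\beta_{k+1}$ and $\beta_{k+2}$ lie in $[\frac1k,1-\frac1k]$, and each coordinate of $\iota_{k+1}g_{k+1}$ is farther than $\delta_{k+1}$ from $\eps_{k+1}\Z$. The probability that $k$ is not good is at most
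\[
\frac8k+\frac{2d_{k+1}\delta_{k+1}}{\eps_{k+1}},
\]
which tends to $0$. So, for almost every $x$, we can fix $t$ such that infinitely many $k$ are good. We show that such an $x$ belongs to $Z$.

Let $w$ be over $x$. In this proof only, we reindex the levels so that $\zeta_k(0)=g_k$. This changes nothing at level $\kappa$. Since the flow is free, \eqref{eq:derived} and Lemma~\ref{lem:sections}(a) give
\begin{equation}\label{eq:anchors}
q(n)+\ta(n)=\beta_k+(m_kI_2+E_k)(n-\beta_{k+1})
\end{equation}
for the anchors in $w_k$. The right-hand side depends only on $z$ and $n$. We draw two consequences.

First, $\ta(n)$ is within $4\eps_{k+1}$ of $\alpha(n)$. So $z$ and the tile $w_{k+1}(n)$ determine $q(n)$. By induction, they determine all descendants of this tile and their positions.

Second, if the cell $i$ lies in the supertile $n$, then
\[
(m_k-1)\|n-\beta_{k+1}\|\leq\|i-\beta_k\|+m_k+4.
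\]
So the level-$k$ ancestor of any fixed cell of $w$ is within distance $2$ of $\beta_k$ for all large $k$.

It remains to show that, for large good $k$, the point $z$ determines the tiles $w_k(i)$ with $\|i-\beta_k\|\leq2$. By \eqref{eq:anchors} one level up, the vertex $0$ of $w_{k+1}$ has position $m_{k+1}\beta_{k+2}+O(1)$ in the supertile $0$. Since $m_{k+1}/k$ is much larger than $b_{k+1}^3$, this is an interior vertex that lies above all slots. Its phase $\theta$ is therefore the rounding of a prediction within $\delta_{k+1}$ of $\iota_{k+1}g_{k+1}$. As $k$ is good, $\theta$ is also the rounding of $\iota_{k+1}g_{k+1}$.

Thus $z$ determines $\theta$, and hence the anchor $q(0)$ in $w_k$. The cells $i$ with $\|i-\beta_k\|\leq2$ satisfy $i-q(0)=m_k\beta_{k+1}+O(1)$. They lie in the core of the supertile $0$, whose contents depend only on $\theta$ and the true advice.
\end{proof}

\subsection{Singleton fibers are dense in the Wang shift}

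\begin{lemma}\label{lem:visit}
Let $g\in G_k$ and let $i$ be the lower left vertex of a slot. There is a nonempty open set $U\subset\T^d$ such that, for each $w\in\Phi^{-1}(U)$, some vertex of $w_{k+1}$ has a phase $\theta$ with
\[
\|p(\theta,i+j)-\iota_k(g+V_kj)\|\leq\eps_k\quad\text{for all }j\in\{0,1,2\}^2.
\]
\end{lemma}

\begin{proof}
Let $\ta=(\frac12,\frac12)$ and $z=g-V_k(i-\ta)$. By Lemma~\ref{lem:sections}(c), the set
\[
O=\{y\in G_{k+1}:\|\iota_{k+1}(y-z)\|<\eps_{k+1}\}
\]
is nonempty and open in $G_{k+1}$. Since $G_{k+1}$ is transverse to the flow, $O+W\R^2$ is open. It meets $\T^d\times\{0\}$ in a nonempty open set $U\times\{0\}$. If $\Phi(w)\in U$, the orbit $\zeta_{k+1}$ visits $O$. At that vertex, the phase $\theta$ is within $5\eps_{k+1}$ of $\iota_{k+1}z$. The lift of $\chi_kz$ near $\alpha$ is $\ta$, and Lemma~\ref{lem:prediction} gives the conclusion.
\end{proof}

\begin{proposition}\label{prop:dense}
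The set $\Phi^{-1}(Z)$ is dense in $\Omega$.
\end{proposition}

\begin{proof}
Consider a finite pattern of some $w\in\Omega$. Adjacent cells have equal or adjacent parents, so the $\ell^1$-diameter of its set of ancestors does not increase with the level. Since $m_k\to\infty$, these ancestors lie in a $2\times2$ block $B$ of $w_k$ for some $k$. We claim that there is a nonempty open set $U$ such that $B$ occurs at level $k$ of every tiling over $U$.

Suppose first that $B$ is not contained in a core. Then it contains a rim cell. So it consists of outer tiles, has a code as in Section~\ref{sec:guests}, and has only default phases. By Lemma~\ref{lem:expansion}, these phases lie in $F_k$ and are within $2\eps_k$ of the points $\iota_k(g+V_kj)$, $j\in\{0,1,2\}^2$, for some $g\in G_k$. Apply Lemma~\ref{lem:visit} to $g$ and to the slot whose label proposes these phases and codes $B$. In the supertile anchored at the resulting vertex, all nine proposals are accepted. So the slot is occupied by $B$.

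Suppose now that $B$ lies in a core. Then $B$ occurs in every supertile with the same phase $\theta_{00}$. By (T2), $\theta_{00}\in F_{k+1}$, so it is within $2\eps_{k+1}$ of $\iota_{k+1}g$ for some $g\in G_{k+1}$. Apply Lemma~\ref{lem:visit} at level $k+1$ to $g$ and to a slot proposing $\theta_{00}$ at its lower left vertex. The proposal is accepted, so $\theta_{00}$ occurs at a vertex of level $k+1$. The supertile anchored there contains $B$.

This proves the claim. By Proposition~\ref{prop:ae}, $U$ meets $Z$. The tiling over a point of $U\cap Z$ contains the iterated expansion of $B$, and hence the given pattern. Since $Z$ is invariant, the proposition follows.
\end{proof}

\subsection{Proofs of the first two main results}

\begin{THMA}\StatementA\end{THMA}

\begin{proof}
Necessity is Proposition~\ref{prop:nec-top}. For the converse, define for each tile $\tau$ occurring in $\Omega$
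\[
P_\tau=\{x\in\T^d: w(0)=\tau\text{ for every }w\in\Phi^{-1}(x)\}.
\]
These sets are open, and they are disjoint because $\Phi$ is onto. They cover $Z$, so they form a topological partition $\Pcal$ whose atoms have null boundaries.

A pattern is allowed exactly when all tilings over some point show it at the given position. By Proposition~\ref{prop:dense}, this holds exactly when the pattern occurs in $\Omega$. Hence $\Xcal_{\Pcal,R_M}=\Omega$. Finally, $D_r(w)$ lies in the image under $\Phi$ of the cylinder of radius $r$ around $w$. These compact images decrease to $\{\Phi(w)\}$. So $\Pcal$ is a Markov partition.
\end{proof}

\begin{THMB}\StatementB\end{THMB}

\begin{proof}
Necessity is Proposition~\ref{prop:nec-meas}. Suppose that $R_M$ is free and minimal and that $M$ is computable. A nonempty closed invariant subset of $\Omega$ maps onto $\T^d$, so it contains the dense set $\Phi^{-1}(Z)$. Thus $\Omega$ is minimal.

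An invariant probability measure on $\Omega$ projects to Haar measure. By Proposition~\ref{prop:ae}, it is the image of Haar measure under $\Phi^{-1}|_Z$. So $\Omega$ is uniquely ergodic and $\Phi$ is an isomorphism.

The set $Z$ is a dense $G_\delta$, that is, $\Phi$ is almost one-to-one. Any fiber can be moved close to a singleton fiber, so two points in the same fiber are proximal. Every equicontinuous factor identifies them. Hence $R_M$ is the maximal equicontinuous factor.
\end{proof}

\section{Smooth and polygonal Markov partitions}\label{sec:polygonal}

In this section $d=2$ and $\Gamma=M\Z^2+\Z^2\subset\R^2$. When $R_M$ is free, $\Gamma$ has rank $4$. The notation of Sections~\ref{sec:renorm}--\ref{sec:fibers} is no longer in use.

\subsection{Smoothness forces a quadratic field}
Let $\Pcal$ be a piecewise $C^2$ Markov partition and let $X=\Xcal_{\Pcal,R_M}$. By Proposition~\ref{prop:nec-top}, $R_M$ is free. An arc is \defn{essential} if the atoms on its two sides differ. A connected open set that avoids the essential arcs meets only one atom.

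\begin{lemma}\label{lem:homoclinic}
Two distinct elements of $X$ differ at infinitely many sites.
\end{lemma}

\begin{proof}
Suppose that $w^+,w^-\in X$ differ exactly on a nonempty finite set $S$. Choose a generic $x$ whose coding agrees with $w^+$ on a large neighborhood of $S$. Since $X$ is of finite type, replacing $c(x)$ by $w^-$ on $S$ gives another element $w\in X$. The difference $f(w)-x=f(\sigma^nw)-f(\sigma^nc(x))$ tends to $0$ as $\|n\|\to\infty$. So $f(w)=x$, contrary to \eqref{eq:generic}.
\end{proof}

\begin{lemma}\label{lem:straight}
Every essential arc is a segment. The line through $0$ parallel to it meets $\Gamma$ in a group of rank at least $2$.
\end{lemma}

\begin{proof}
Let $\Sigma\subset\R^2$ be the union of one lift of each essential arc, and let $x$ be an interior point of one of these lifts. Then $(x+\Gamma)\cap\Sigma$ is infinite. Indeed, take limits of codings of generic points approaching $x$ from the two sides. The two limits differ at $0$, and they agree at each $n$ such that $x+Mn$ is on no essential arc. So Lemma~\ref{lem:homoclinic} applies.

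Transverse intersections of two arcs are isolated. Hence, for all but countably many $x$ on the arc, every point of $(x+\Gamma)\cap\Sigma$ has the same tangent direction as $x$. Suppose that the arc is not straight, so that its tangent directions fill an interval. The tangent direction is a $C^1$ function on each arc. By Sard's theorem and compactness, almost every direction is attained at only finitely many points of $\Sigma$. We can then choose $x$ with $(x+\Gamma)\cap\Sigma$ finite, a contradiction.

So all essential arcs are segments. Let $\ell$ be the line through $0$ parallel to one of them. The points of $x+\Gamma$ on any parallel segment lie in one coset of $\Gamma\cap\ell$. If this group had rank at most $1$, it would be discrete, and we would reach the same contradiction.
\end{proof}

\begin{lemma}\label{lem:rational}
There is no system of linear coordinates on $\R^2$ in which all essential segments have rational directions.
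\end{lemma}

\begin{proof}
Suppose that there is one, and work in it. Let $\Lambda$ be the lattice $\Z^2$ and $\mu(n)$ the vector $Mn$ in these coordinates. We shall construct a finite orbit in $X$, contradicting freeness. Let $r$ be large enough that $X$ is defined by forbidden patterns on the ball of radius $r$.

Take an open axis-parallel square $S$ containing a closed fundamental parallelogram of $\Lambda$. Cut $S$ along the finitely many lines that support lifted essential segments meeting $S$. Each resulting open region $S_j$ meets only one lifted atom. It is defined by strict inequalities with rational linear parts and real constants. Let $H\subset\R$ be the finite-dimensional $\Q$-vector space spanned by these constants and by the coordinates of the elements of $\Gamma$. Choose a $\Q$-linear map $\varphi:H\to\Q$ that moves a basis of $H$ very little. Apply it to vectors coordinatewise. Applying it to the constants gives a square $S'$ and regions $S_j'$.

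By Fourier--Motzkin elimination, the solvability of a finite system of such inequalities depends only on the signs of finitely many rational linear combinations of its constants. If $\varphi$ is close enough to the inclusion, it preserves these signs, zero included. We may therefore assume the following.
\begin{itemize}
\item The $S_j'$ are exactly the regions cut in $S'$ by the perturbed lines, and $S'$ contains a fundamental parallelogram of the lattice $\varphi(\Lambda)$.
\item For all indices $j_n$ and all $\gamma_n\in\mu(n)+\Lambda$ with $\gamma_0=0$,
\begin{equation}\label{eq:transfer}
\bigcap_{\|n\|\leq r}(S'_{j_n}-\varphi(\gamma_n))\neq\varnothing\quad\Longrightarrow\quad\bigcap_{\|n\|\leq r}(S_{j_n}-\gamma_n)\neq\varnothing.
\end{equation}
\end{itemize}
Only finitely many systems are involved in \eqref{eq:transfer}, because its hypothesis bounds $\gamma_n-\mu(n)\in\Lambda$ uniformly for $\varphi$ near the inclusion.

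The group $\varphi(\Gamma)/\varphi(\Lambda)$ is finite. Choose $y$ such that $y+\varphi(\Gamma)$ avoids the perturbed lines. In each class, choose a representative $h$ with $y+h\in S'$. For $n\in\Z^2$, let $h_n$ be the representative of $\varphi(\mu(n))$. If $y+h_n\in S_j'$, let $w_n$ be the label of the atom met by $S_j$. The configuration $w$ has a finite orbit. By \eqref{eq:transfer}, each of its patterns of radius $r$ occurs in the coding of a generic point. So $w\in X$.
\end{proof}

\begin{proposition}\label{prop:quadratic}
If $R_M$ has a piecewise $C^2$ Markov partition, then $M$ satisfies condition {\rm(iii)} of Theorem~\ref{thm:C}.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:rational}, there are at least four essential directions. Choose coordinates in which three of them have slopes $0$, $\infty$ and $1$. By the same lemma, another has an irrational slope $s$.

The rational span $\Q\Gamma$ has dimension $4$. By Lemma~\ref{lem:straight}, it meets each essential direction in dimension at least $2$. The two axes give $\Q\Gamma=H_1\times H_2$, where $H_1,H_2\subset\R$ have dimension $2$. The slope $1$ gives $H_1=H_2$, and the slope $s$ gives $sH_1=H_1$. Thus $\Q(s)$ is a real quadratic field $\Q(\sqrt\Delta)$, and $\Q\Gamma$ has dimension $2$ over it. The two generators of the original lattice $\Z^2$ are independent over $\R$, so they form a basis over $\Q(s)$. Hence $M=M_0+\sqrt\Delta M_1$ with $M_0,M_1$ rational. If $M_1$ were singular, some nonzero integer vector in its kernel would act trivially, contrary to freeness.
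\end{proof}

\subsection{A polygonal partition for every quadratic rotation}
Let $M$ satisfy condition (iii). A prime denotes Galois conjugation in $K=\Q(\sqrt\Delta)$. Choose $N\geq1$ such that $\Gamma\subset\fa^2$, where $\fa=N^{-1}\Z[\sqrt\Delta]$. Consider the forms
\[
\ell_1(y)=y_1,\quad\ell_2(y)=y_2,\quad\ell_3(y)=y_1+y_2,\quad\ell_4(y)=y_1+\sqrt\Delta\,y_2,
\]
and let $\ell_i'$ be the form with conjugate coefficients. The \defn{cut} $(i,c)$, where $c\in\fa$, is the line $\ell_i=c$. For $T\geq1$, let $\Pcal_T$ be the partition of the open unit square by the cuts with $|c'|\leq T$. Finitely many of these cuts meet the closed square, and they include its four sides.

The pairs $(c,c')$ form a lattice in $\R^2$ that is invariant under the units of $\Z[\sqrt\Delta]$. Rescaling a large box by a unit shows the following. For each $\eps>0$ there is $T_0\geq1$ such that, for all $t\in\R$,
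\begin{equation}\label{eq:dense-cuts}
\{c\in\fa:|c'-t|\leq T_0\}\text{ meets every open interval of length }\eps.
\end{equation}
In the next proof, the cuts play the role of the Ammann bars in the approach of \cite{Lev88,LPS92}.

\begin{proposition}\label{prop:polygonal}
For large $T$, $\Pcal_T$ is a Markov partition for $R_M$.
\end{proposition}

\begin{proof}
We choose $\eps<1/4$, then $T\geq T_0$, then $r$, each depending only on $M$ and on the previous choices. The atoms, viewed in $(0,1)^2$, have diameter at most $\eps$. Let $w$ be a configuration whose patterns of radius $r$ are allowed. We show that all its patterns are allowed.

\emph{Step 1: lifting the atoms.} There are unique $\gamma_n\in Mn+\Z^2$ with $\gamma_0=0$ such that the polygons $C_n=P_{w_n}-\gamma_n$ intersect for adjacent $n$. Indeed, each difference $\gamma_{n+e}-\gamma_n$ is unique because the atoms are small, and these differences close up because $2\times2$ patterns are allowed. By the same uniqueness, the pattern of $w$ on a square is allowed exactly when the corresponding $C_n$ have a common point.

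Choose $\xi_n\in C_n$ and put $u_n=-\gamma_n'$. Since $\gamma_n-\gamma_n'=2\sqrt\Delta M_1n$, we have
\[
u_n=2\sqrt\Delta\,M_1n+\xi_n-(\xi_n+\gamma_n),
\]
where $\xi_n+\gamma_n\in(0,1)^2$ and $\|\xi_{n+e}-\xi_n\|\leq2\eps$. As $M_1$ is invertible, for small $\eps$ the piecewise affine extension of $n\mapsto2\sqrt\Delta M_1n+\xi_n$ is a bi-Lipschitz homeomorphism of $\R^2$. So there is a constant $L$, depending only on $M$, with two properties: $\|n-\hat n\|\leq L(\|u_n-u_{\hat n}\|+1)$ for all $n,\hat n$, and each $u\in\R^2$ is within $L$ of some $u_{n(u)}$. We write $\xi(u)=\xi_{n(u)}$ and take $T\geq T_0+(1+\sqrt\Delta)L$.

\emph{Step 2: each cut has a well-defined side.} Say that $n$ \emph{sees} the cut $(i,c)$ if $|c'-\ell_i'(u_n)|\leq T$. These are the translates by $-\gamma_n$ of the cuts defining $\Pcal_T$. So $C_n$ is a region of the arrangement of the cuts seen by $n$. The site $n(u)$ sees every cut with $|c'-\ell_i'(u)|\leq T_0$.

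Two sites that see $(i,c)$ are joined by a chain of such sites with bounded steps. To build the chain, move from $u_n$ to the line $\ell_i'(u)=c'$, follow this line in unit steps, and replace each point $u$ by $n(u)$. For $r$ large, consecutive polygons along the chain intersect. Hence all $C_n$ such that $n$ sees the cut lie on the same side of it. We call this its \emph{chosen side}. Let $A_i$ be the set of $c\in\fa$ for which the chosen side is $\ell_i>c$.

\emph{Step 3: the function $\xi$ is bounded.} By Step~2 and \eqref{eq:dense-cuts},
\[
\ell_i'(u)=\ell_i'(v)\quad\Longrightarrow\quad|\ell_i(\xi(u))-\ell_i(\xi(v))|\leq\eps.
\]
For $i=1,2$, this gives $\xi(s,t)=(g(s),h(t))+O(1)$ with $g,h$ locally bounded. For $i=3$, comparing $(s,t)$ with $(s+t,0)$ gives $g(s)+h(t)=g(s+t)+O(1)$. So $h=g+O(1)$, and $g$ is additive up to a bounded error. By Hyers' theorem \cite{Hye41}, $g$ is at bounded distance from an additive function. This function is locally bounded, so $g(s)=\lambda s+O(1)$ for some $\lambda\in\R$. For $i=4$, comparing $(\sqrt\Delta\,t,t)$ with $(0,0)$ gives $2\sqrt\Delta\,\lambda t=O(1)$. Thus $\lambda=0$.

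It follows that each $A_i$ is bounded above and contains all sufficiently negative elements of $\fa$.

\emph{Step 4: the chosen sides are compatible.} All cuts through a point $y\in K^2$ are seen by $n(y')$, so their chosen sides share the point $\xi(y')$. For $y=(a,b)\in\fa^2$, this gives
\begin{equation}\label{eq:sums}
\begin{aligned}
a\in A_1,\ b\in A_2&\ \Longrightarrow\ a+b\in A_3,\ a+\sqrt\Delta\,b\in A_4,\\
a\notin A_1,\ b\notin A_2&\ \Longrightarrow\ a+b\notin A_3,\ a+\sqrt\Delta\,b\notin A_4.
\end{aligned}
\end{equation}
Suppose that $a\notin A_1$ and $a+t\in A_1$, with $a,t\in\fa$ and $t>0$. By Step~3 there is $b\in A_2$ with $b+t\notin A_2$. By \eqref{eq:sums}, the number $a+b+t$ is both in and out of $A_3$, which is absurd. So $A_1$ is an initial segment of $\fa$, and by symmetry so is $A_2$.

Let $x=(\sup A_1,\sup A_2)$. Let $i\in\{3,4\}$ and $c\in\fa$ with $c<\ell_i(x)$. Taking $b\in\fa$ slightly below $x_2$, we can write $c=\ell_i(a,b)$ with $a\in\fa$ and $a<x_1$. So $c\in A_i$. In the same way, $c>\ell_i(x)$ implies $c\notin A_i$. Hence $x$ is on the chosen side of every cut that does not pass through it.

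The chosen sides of the cuts through $x$ have a common point $x^*$. This is clear if there is at most one such cut. Otherwise $x\in K^2$, and we take $x^*=\xi(x')$. Any finite family of chosen sides then contains $x+t(x^*-x)$ for small $t>0$. So every finite family of polygons $C_n$ has a common point, and $w\in\Xcal_{\Pcal_T,R_M}$.

This shows that $\Xcal_{\Pcal_T,R_M}$ is an SFT. Finally, $D_j(w)$ is the projection of $\bigcap_{\|n\|\leq j}C_n$. Every horizontal or vertical cut is seen by some site, so the closures of these sets decrease to $\{x\}$.
\end{proof}

\begin{THMC}\StatementC\end{THMC}

\begin{proof}
Proposition~\ref{prop:quadratic} gives (i)$\Rightarrow$(iii), Proposition~\ref{prop:polygonal} gives (iii)$\Rightarrow$(ii), and (ii)$\Rightarrow$(i) is immediate.
\end{proof}

\section{Open questions}\label{sec:open}

By Theorem~\ref{thm:C}, a Markov partition for a nonquadratic rotation of $\T^2$ has an irregular boundary. Theorem~\ref{thm:A} only shows that this boundary can have measure zero.

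\begin{question}
For a given computable free rotation of $\T^2$, what is the infimum of the Hausdorff dimensions of the boundaries of its Markov partitions?
\end{question}

The fibers of the metallic mean Wang shifts have at most $8$ elements \cite{Lab25}. We have proved no bound for the exceptional fibers of $\Phi$.

\begin{question}
For which $M$ can the factor map of Theorem~\ref{thm:B} be chosen finite-to-one?
\end{question}

\end{document}
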